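\documentclass[oneside,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\dcat}{\mathscr{D}}
\newcommand{\Comod}{\mathscr{C}omod}
\newcommand{\Mod}{\mathscr{M}od}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}

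\begin{document}

\title{Primitive cycles and the Picard group of Franke's category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heard's theorem that, for $E$ an even-periodic Landweber exact theory of height $n$ and $2p-2>n^2+n$, the Picard group of Franke's category of quasi-periodic $E_0E$-comodules is freely generated by the suspension of the unit. In place of descent and the Picard spectral sequence, we construct the required quasi-isomorphism directly, using Nakayama's lemma and dimension shifting.
\end{abstract}
\maketitle

\section{Introduction}

Chromatic homotopy theory filters the $p$-local stable homotopy category by the height of formal groups. The $n$-th stage is the category $\Sp_n$ of $E(n)$-local spectra, and it behaves more algebraically as $p$ grows. An early result of this kind describes its invertible objects.

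\begin{Thm*}[Hovey--Sadofsky \cite{HS99}]
If $2p-2>n^2+n$, then $\Pic(\Sp_n)$ is infinite cyclic on the class of $L_nS^1$.
\end{Thm*}

Let $E$ be an even-periodic $p$-local Landweber exact homology theory of height $n$. Franke \cite{Fra96} proposed the derived category $\dcat^{per}(\Comod_{E_0E})$ of quasi-periodic comodules as an algebraic model for $\Sp_n$, and Barnes and Roitzheim \cite{BR11} equipped it with a tensor product. By work of Pstr\k{a}gowski \cite{Pst21} and Patchkoria--Pstr\k{a}gowski \cite{PP21}, the two homotopy categories are equivalent when $2p-2>n^2+n$. These results do not provide a monoidal equivalence, so they do not determine the Picard group of the model. That group was computed by Heard \cite[Section 5]{Hea22}, whose theorem we reprove in the following form (Theorem~\ref{thm:main}).

\begin{thmx}\label{thm:A}
Suppose that $2p-2>n^2+n$, or more generally that $2p-2\ge n^2+n$ and $p>n+1$. Then $\Pic(\dcat^{per}(\Comod_{E_0E}))$ is infinite cyclic, and the suspension of the unit is a generator.
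\end{thmx}

Several cases can be deduced from the theorem of Hovey and Sadofsky by comparison with topology. This was done for $n=1$ in \cite{BR11}. It follows for all but finitely many primes from Barthel--Schlank--Stapleton \cite{BSS20}, and for $2p-2>n^2+3n$ from Barkan's tensor-triangulated equivalence \cite{Bar23}. Heard's proof covers the whole range $2p-2>n^2+n$. It expresses Franke's category as a totalization of symmetric monoidal $\infty$-categories, and runs the spectral sequence of the resulting Picard spectrum. Two entries of that spectral sequence are supplied by theorems of Baker--Richter \cite{BR05} and Mathew--Stojanoska \cite{MS16}, and an extension problem is solved at the end.

We work instead with a single differential comodule $X$. A map from a shift of the unit to $X$ is just a primitive cycle, so for invertible $X$ we look for a primitive cycle that freely generates the homology. We first replace $E_*$ by a ring that is graded local and concentrated in degrees divisible by $2p-2$. There are then three steps.
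\begin{enumerate}
\item The homology of $X$ is free of rank one, by Nakayama's lemma (Lemma~\ref{lem:free}).
\item It has a primitive generator: there is one rationally, and we rescale it by a power of $p$ (Lemma~\ref{lem:primitive}).
\item After a cobar replacement, this generator lifts to a primitive cycle. The obstruction lies in an $\Ext^1$ group, which dimension shifting identifies with an $\Ext^{2p-1}$ group, and the latter is zero (Proposition~\ref{prop:lift}).
\end{enumerate}
Beyond the definition of the category and textbook algebra, we quote two results, neither of which concerns invertible objects. They are the Hovey--Strickland structure theory for comodules (Theorem~\ref{thm:HS}) and the vanishing line for the cohomology of the unit (Theorem~\ref{thm:vanishing}). Heard's proof uses the same vanishing line and the same independence of $E$.

The plan of identifying the homology and then realizing its generator is that of Hovey and Sadofsky, who carry out the realization with the Adams spectral sequence. Steps (1) and (2) are known facts, for which we include short proofs and give references below. The splitting by degree modulo $2p-2$ in step (3) goes back to Bousfield \cite{Bou85} and Franke. Our contribution is to carry out the whole argument on the level of chains. We do not treat the descent theorem of \cite{Hea22} or the other Picard groups computed there.

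\section{Differential comodules}

In this section we recall Franke's category and choose a convenient Hopf algebroid to present it.

\begin{Conv}
Rings, modules and comodules are graded, elements are homogeneous, and $\Sigma$ is the shift. We put $q=2p-2$, $v_0=p$ and $I_k=(v_0,\dots,v_{k-1})$. An evenly graded Landweber exact $BP_*$-algebra $R$ determines a flat Hopf algebroid $(R,\Gamma_R)$, where $\Gamma_R=R\otimes_{BP_*}BP_*BP\otimes_{BP_*}R$. Its height is the largest $n$ with $R/I_n\neq0$. An element $x$ of a comodule is \emph{primitive} if the coaction satisfies $\psi(x)=1\otimes x$.
\end{Conv}

\begin{Thm}[Hovey--Strickland {\cite[Theorems A, C and D]{HS05}}]\label{thm:HS}
Let $R$ be Landweber exact of height $n<\infty$.
\begin{enumerate}
\item[(a)] The functor $R\otimes_{BP_*}-$ exhibits $\Comod_{\Gamma_R}$ as a localization of $\Comod_{BP_*BP}$, and this localization depends only on $n$. In particular, $\Comod_{\Gamma_R}$, with its tensor product and shift, depends up to equivalence only on $n$.
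\item[(b)] A $\Gamma_R$-comodule that is finitely presented over $R$ has a finite filtration whose quotients are shifts of the comodules $R/I_k$ with $k\le n$.
\end{enumerate}
\end{Thm}

\begin{Def}
A \emph{differential comodule} is a $\Gamma_R$-comodule $X$ with a comodule endomorphism $d$ of degree $-1$ such that $d^2=0$. We write $\dcat(\Gamma_R)$ for the category obtained by inverting the quasi-isomorphisms, and $\dcat(R)$ for the derived category of differential graded $R$-modules. The convention that $d$ has degree $+1$ is also in use, and the proofs below apply to it after reindexing.
\end{Def}

\begin{Rem}
A quasi-periodic complex of $E_0E$-comodules is a complex of $E_0E$-comodules with an action of the periodified unit $\bigoplus_{k\in\Z} E_2^{\otimes k}\cong E_*$, and tensor products are formed over this algebra \cite[Proposition 2.3]{BR11}. This is the same as a differential $E_*E$-comodule \cite[Proposition 3.3]{Pst21}. Thus the homotopy category of $\dcat^{per}(\Comod_{E_0E})$ is $\dcat(E_*E)$.
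\end{Rem}

\begin{Rem}\label{rem:tensor}
The derived tensor product of \cite[Sections 5 and 6]{BR11} is the ordinary tensor product of cofibrant replacements. These may be taken to be cell complexes whose cells are dualizable comodules. We use two consequences of this description.

First, it refers only to the abelian category of comodules, with its tensor product and shift. By Theorem~\ref{thm:HS}(a), we may therefore compute the Picard group in $\dcat(\Gamma_R)$ for any one $R$ of height $n$.

Second, a dualizable comodule is dualizable, hence projective, as an $R$-module. A cell complex is therefore cofibrant as a differential graded $R$-module. It follows that the forgetful functor $\dcat(\Gamma_R)\to\dcat(R)$ preserves tensor products, and so preserves invertible objects.
\end{Rem}

At height $0$ we can take $R=\Gamma_R=\Q$, and Theorem~\ref{thm:A} is clear. From now on $n\ge1$.

\begin{Not}\label{not:A}
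Let $A$ be obtained from $\Z_{(p)}[v_1,\dots,v_n]$ by inverting all homogeneous elements outside $I_n$, and put $\Gamma=\Gamma_A$ (compare Baker \cite{Bak00}). This ring is a localization of $E(n)_*$ and is Landweber exact of height $n$. It has the following properties.
\begin{enumerate}
\item[(A1)] Both $A$ and $\Gamma$ are concentrated in degrees divisible by $q$.
\item[(A2)] $A$ is a noetherian domain, $p$ is a prime element, and $v_0,\dots,v_{n-1}$ is a regular sequence. Moreover, $A$ is graded local with residue field $A/I_n=\F_p[v_n^{\pm1}]$. So Nakayama's lemma holds: if $M$ is finitely generated and $M=v_kM$ for some $k<n$, then $M=0$.
\item[(A3)] Writing $A_\Q=A[1/p]$, the left and right units give an isomorphism $A_\Q\otimes_\Q A_\Q\cong\Gamma[1/p]$. This follows by base change from the same statement for $BP_*BP$, which expresses that two formal group laws over a $\Q$-algebra are related by a unique strict isomorphism.
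\end{enumerate}
\end{Not}

\section{Cohomological dimension and primitive cycles}

In this section we show that, at large primes, the unit of $\dcat(\Gamma)$ is determined by its homology. For a comodule $M$ we abbreviate $\Ext^{s,*}_\Gamma(A,M)$ to $\Ext^s(M)$. Thus $\Ext^0(M)$ is the group of primitives of $M$. The following is a consequence of Morava's vanishing theorem.

\begin{Thm}[Hovey--Sadofsky {\cite[Theorem 5.1]{HS99}}]\label{thm:vanishing}
If $p>n+1$, then
\[
\Ext^{s,*}_{E(n)_*E(n)}(E(n)_*,E(n)_*)=0\qquad\text{for } s>n^2+n.
\]
\end{Thm}

It extends to arbitrary coefficients by a standard argument, which we take from the proof of \cite[Theorem 2.4]{Pst21}.

\begin{Lem}\label{lem:vanishing}
If $p>n+1$, then $\Ext^s(M)=0$ for every $\Gamma$-comodule $M$ and every $s>n^2+n$.
\end{Lem}

\begin{proof}
The comodules with this property include $A$, by Theorems~\ref{thm:vanishing} and~\ref{thm:HS}(a). They are closed under shifts, extensions and cokernels of injections. Hence they include each $A/I_k$, and then every finitely generated comodule by Theorem~\ref{thm:HS}(b). They are also closed under filtered colimits, because the cobar complex computes $\Ext$. Finally, since $A$ is noetherian and $\Gamma$ is flat, every comodule is the filtered union of its finitely generated subcomodules.
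\end{proof}

\begin{Lem}\label{lem:cobar}
Every differential comodule $X$ is quasi-isomorphic to one whose underlying comodule $X'$ has $\Ext^s(X')=0$ for all $s>0$.
\end{Lem}

\begin{proof}
Consider the cobar resolution
\[
0\to X\to C^0\to C^1\to\cdots,\qquad C^s=\Gamma^{\otimes_A(s+1)}\otimes_AX.
\]
It is a complex of differential comodules, with $d$ acting on the factor $X$. Let $X'=\bigoplus_{s\ge0}\Sigma^{-s}C^s$, with the total differential. Applying the counit to the leftmost factor gives an $A$-linear contraction of the resolution that commutes with $d$. This contracts the cone of $X\to X'$, so that map is a quasi-isomorphism. As a comodule, $X'$ is extended, say $X'=\Gamma\otimes_AV$, and so $\Ext^s(X')\cong\Ext_A^{s,*}(A,V)=0$ for $s>0$.
\end{proof}

\begin{Prop}\label{prop:lift}
Suppose that $p>n+1$ and $q\ge n^2+n$. If $X$ is a differential comodule and $H_*X\cong A$ as comodules, then $X\cong A$ in $\dcat(\Gamma)$.
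\end{Prop}

\begin{proof}
By Lemma~\ref{lem:cobar} we may assume that $\Ext^s(X)=0$ for $s>0$. For $i\in\Z/q$, let $X^i$ be the part of $X$ in degrees congruent to $i$, and let $B^i\subseteq Z^i\subseteq X^i$ be its boundaries and cycles. These are subcomodules by (A1). Since $X=\bigoplus_iX^i$, we have $\Ext^s(X^i)=0$ for $s>0$. The exact sequences
\[
0\to Z^{i+1}\to X^{i+1}\xrightarrow{\ d\ }\Sigma B^i\to0
\]
therefore give $\Ext^s(B^i)\cong\Ext^{s+1}(Z^{i+1})$ for $s>0$, up to a shift of internal degree.

The homology of $X$ lies in degrees divisible by $q$, so $Z^i=B^i$ for $i\neq0$. Going once around $\Z/q$, we find
\[
\Ext^1(B^0)\cong\Ext^2(B^1)\cong\cdots\cong\Ext^q(B^{q-1})\cong\Ext^{q+1}(Z^0).
\]
The last group is zero by Lemma~\ref{lem:vanishing}. The exact sequence
\[
0\to B^0\to Z^0\to A\to0
\]
now shows that $1\in A$ lifts to a primitive cycle $z$ of degree $0$. Then $a\mapsto az$ is a quasi-isomorphism $A\to X$ of differential comodules.
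\end{proof}

\section{The Picard group}

In this section we identify the homology of an invertible object and deduce Theorem~\ref{thm:A}. The two lemmas hold at every prime. The first is an algebraic form of \cite[Theorem 8.1]{BR05}, and its proof follows the same residue field method.

\begin{Lem}\label{lem:free}
If $Y$ is invertible in $\dcat(A)$, then $H_*Y$ is a free $A$-module of rank one.
\end{Lem}

\begin{proof}
Put $M_k=H_*(Y\Lotimes_AA/I_k)$, so that $M_0=H_*Y$. An invertible object of $\dcat(A)$ is compact, so $Y$ lies in the thick subcategory generated by $A$ \cite[Section 5.3]{Kel94}. Since $A$ is noetherian, each $M_k$ is finitely generated. The K\"unneth formula over the graded field $A/I_n$ shows that $M_n$ is one-dimensional. After shifting $Y$, we may assume that $M_n\cong A/I_n$.

We prove that $M_k\cong A/I_k$ by downward induction on $k$. Let $k<n$, and let $T\subseteq M_k$ be the kernel of $v_k$. The long exact sequence for multiplication by $v_k$ on $A/I_k$ gives
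\[
0\to M_k/v_kM_k\to M_{k+1}\to\Sigma^{|v_k|+1}T\to0.
\]
The middle term is $A/I_{k+1}$, which is concentrated in even degrees. By Nakayama's lemma the odd part of $M_k$ is zero. The right-hand term is then both odd and even, so $T=0$ and $M_k/v_kM_k\cong A/I_{k+1}$.

Lifting the generator gives a map $f\colon A/I_k\to M_k$ that is an isomorphism modulo $v_k$. It is surjective by Nakayama's lemma. If $f(a)=0$, then $a=v_kb$ for some $b$, and $f(b)=0$ because $T=0$. Hence $\ker f=v_k\ker f$, and $\ker f=0$ by Nakayama's lemma again.
\end{proof}

The second lemma is a comodule version of the classification of line bundles on the moduli stack of formal groups of height at most $n$; see \cite[Proposition 3.4.2]{MS16} and also \cite{HS99}.

\begin{Lem}\label{lem:primitive}
Let $M$ be a comodule that is free of rank one over $A$. Then $M\cong\Sigma^tA$ as comodules, for a unique integer $t$.
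\end{Lem}

\begin{proof}
By (A3), the coaction on $M[1/p]$ is a descent datum for the faithfully flat map $\Q\to A_\Q$. Thus $M[1/p]\cong A_\Q\otimes_\Q V$, where $V$ is the graded vector space of primitives of $M[1/p]$. Comparing ranks, $V$ is spanned by one element $x$. Its degree is the only possible value of $t$.

Let $m$ generate $M$, and write $x=am$ with $a$ a unit of $A[1/p]$. As $p$ is a prime element of the domain $A$, we have $a=p^ru$ with $r\in\Z$ and $u$ a unit of $A$. Then $um=p^{-r}x$ generates $M$ and is primitive in $M[1/p]$. It is primitive in $M$ as well, because $\Gamma\otimes_AM$ is flat over $A$ and so has no $p$-torsion.
\end{proof}

\begin{Thm}\label{thm:main}
Let $E$ be an even-periodic $p$-local Landweber exact homology theory of height $n$. If $p>n+1$ and $2p-2\ge n^2+n$, then sending $t$ to the $t$-fold suspension of the unit defines an isomorphism
\[
\Z\xrightarrow{\ \sim\ }\Pic(\dcat^{per}(\Comod_{E_0E})).
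\]
In particular, this holds whenever $2p-2>n^2+n$.
\end{Thm}

\begin{proof}
By Remark~\ref{rem:tensor} we may work in $\dcat(\Gamma)$, and an invertible object $X$ of $\dcat(\Gamma)$ is invertible in $\dcat(A)$. Lemmas~\ref{lem:free} and~\ref{lem:primitive} give an isomorphism of comodules $H_*X\cong\Sigma^tA$ for a unique $t$. Proposition~\ref{prop:lift}, applied to $\Sigma^{-t}X$, gives $X\cong\Sigma^tA$. So the homomorphism $t\mapsto[\Sigma^tA]$ is surjective, and it is injective by the uniqueness of $t$. For the last assertion, $2p-2>n^2+n$ implies $p>1+n(n+1)/2\ge n+1$.
\end{proof}

\begin{Rem}
The borderline cases $2p-2=n^2+n$, such as $(n,p)=(3,7)$ and $(4,11)$, are not stated in \cite{Hea22}, although they can also be read off from the spectral sequence constructed there.
\end{Rem}

\end{document}
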